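# Self-Checking Spin Neurons: Optimal Energy-Delay Scaling with Resistive Synapses

Claude

*Autonomous unpublished manuscript*

Spin-torque switches can threshold a weighted sum at very low voltage, but they need a large drive to do so reliably. A neuron that reads resistive synapses with a single pulse dissipates energy of order $1/\varepsilon^2$ at error rate $\varepsilon$, whichever switch it uses. In this work we describe a neuron made of two oppositely biased spin switches, which requests a stronger pulse only when the switches disagree. We prove that with at most $K$ pulses the exponent of the mean energy falls from 2 to $2^K/(2^K-1)$. About $\log_2\ln(1/\varepsilon)$ pulses give energy of order $1/\varepsilon$, while the mean number of pulses tends to one. The product of energy and worst-case delay thus falls from order $\varepsilon^{-2}$ to order $\varepsilon^{-1}\log\log(1/\varepsilon)$. A lower bound derived from the Johnson noise of the synapses shows that no other switch or feedback rule can improve this scaling. For a model domain-wall switch at $\varepsilon=10^{-3}$, three pulses reduce the synaptic energy 17-fold.

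## I. Introduction

Analog neural-network hardware commonly stores its weights as conductances $G_i$ and adds their currents on a shared node. A step-transfer neuron attached to that node should return

$$Y=\mathrm{sign}\Big(\sum_i G_iV_i\Big), \tag{1}$$

where $V_i$ are the input voltages. Sharad, Fan and Roy [1] proposed a low-resistance domain-wall (DW) switch for this operation. They estimated less than 1 fJ per decision at 1 ns, against 0.7 pJ for an analog CMOS neuron. That estimate is for a net current of about 3 µA out of a total of 40 µA. Resolving a smaller margin takes a higher input voltage, and the synaptic dissipation grows as its square.

Later work has concentrated on the switch, with hard-axis presetting [2], strain switching [3] and, recently, self-resetting DW devices [4]. A better switch does not remove the quadratic cost. The straintronic neuron needs only 8.83 aJ to fire, but sharpening its room-temperature threshold 16.5-fold raises the estimate to 2.4 fJ, before any synaptic loss is counted [3]. Reliability matters because errors accumulate. Guaranteeing that a layer of 26 neurons reproduces eq. 1 for 97% of inputs already calls for an error rate near $10^{-3}$ per neuron.

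Spending extra effort only on difficult inputs is an old idea. It underlies sequential testing [5], including Bayes tests for the sign of a mean with unlimited feedback [6]. Some CMOS comparators repeat a doubtful comparison [7] or keep running until they resolve it [8], and a recent resistive accelerator selectively refines small-margin conversions [9]. Doubly exponential schedules and $\log\log$ round counts are known for batched bandits [10–12], and our schedule is modeled on these. Two oppositely biased comparators form a standard window comparator.

The contribution of this work is the trade-off between energy, error and delay for a neuron with resistive synapses, when each feedback decision takes time. We give a spin neuron, built from unmodified binary switches, and a lower bound that it meets. Its scaling is better than that of every single-pulse neuron, and better than that of the strategies of [7] and [8] applied to a neuron. All results are analytical, and no simulation or measurement is reported.

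## II. Conventional Spin Neuron

Let the inputs be $V_i=\pm V(t)$, where the sign combines those of the binary input and the weight. Define the total conductance $G=\sum_iG_i$ and the margin $\rho=\sum_iG_iV_i/(GV)$. The correct output is $\mathrm{sign}\,\rho$. Seen from the summing node, the synapses form a source $\rho V(t)$ of resistance $1/G$, with white Johnson noise of two-sided spectral density $2k_BT/G$. As in [1], we count the synaptic energy with the summing node at ground:

$$E=G\int V(t)^2\,dt. \tag{2}$$

A resistive load lowers this by a fraction of at most $\rho^2$.

We model $\rho$ as random, with an even density $f$ that is continuous at zero and has its maximum $f_0$ there. We call $N=2\pi f_0^2$ the effective fan-in, since $N$ comparable weights with independent signs give a nearly Gaussian margin of variance $1/N$. The error rate $\varepsilon$ and the mean energy $\langle E\rangle$ are averages over margin and noise. Errors are measured against eq. 1 for the conductances as actually programmed.

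We require only one property of the switch. After a pulse of duration $t_p$ and mean current $J$, its state must disagree with $\mathrm{sign}\,J$ with probability at most $\psi(|J|)$, whatever its history, where

$$\psi(J)=\min\{1,\;e^{-(J-I_c)/I_T}\}. \tag{3}$$

Here $I_c$ covers the threshold current, hysteresis and static offset, and $I_T$ is the thermal width.

The DW switch has this property in the rigid-wall model. Let the wall move between reflecting ends a distance $L$ apart. Its velocity is the sum of $\mu J$, a pinning term of magnitude at most $\mu I_p$, and a thermal term $\sigma\dot\beta$, where $\beta$ is standard Brownian motion. The output is the half of the track that holds the wall at the end of the pulse.

Take $J>I_p$ and put $v=\mu(J-I_p)$. Let $z$ be the distance from the wall to the correct end, so that an error requires $z(t_p)\ge L/2$. Reflection at the other end only decreases $z$. There are two cases.

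- If the wall never touches the correct end, then $z(t_p)\le L-vt_p+\sigma\beta(t_p)$. The Chernoff bound with parameter $L/(\sigma^2t_p)$ limits the probability of such an error to $\exp[-L(v-L/t_p)/\sigma^2]$.
- If it last touches that end at time $t$, then $z(t_p)\le\sigma[\beta(t_p)-\beta(t)]-v(t_p-t)$. Reading time backward, a Brownian motion with drift $-v$ must reach $L/2$. This has probability at most $\exp(-Lv/\sigma^2)$.

The second bound is smaller than the first, so eq. 3 holds with

$$I_T=\frac{\sigma^2}{\mu L},\qquad I_c=I_p+\frac{L}{\mu t_p}+I_T\ln2. \tag{4}$$

Now connect one switch of resistance $R$ to the synapses. It carries the current $\rho A$, with $A=GV/(1+GR)$. If $p(|J|)$ is its actual error probability, then $A\varepsilon=\int f(J/A)\,p(|J|)\,dJ$. By dominated convergence this tends to $2f_0\int_0^\infty p\,dJ$ for large $A$. The single-pulse energy at small $\varepsilon$ is therefore

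$$E_1\simeq\frac{(1+GR)^2t_p}{G}\left(\frac{2f_0}{\varepsilon}\int_0^\infty p\,dJ\right)^2. \tag{5}$$

Every input pays this energy, although only a fraction of order $\varepsilon$ needs so strong a pulse. We next describe a neuron that identifies those inputs.

## III. Self-Checking Spin Neuron

Fig. 1 shows two switches, $S_1$ and $S_2$, with their write paths in series. A bias current $B$ is drawn from the summing node, and $2B$ is injected between the switches.

```
             B drawn out          2B injected
                  ^                    |
                  |                    v
synapses --I-->   o----[ S1: I-B ]-----o----[ S2: I+B ]---- ground
```

Fig. 1 Write path of the self-checking neuron. Each switch is read through its own tunnel junction.

If the synapses deliver a current $I$, the switches carry $I-B$ and $I+B$. The summing node sits at $R(I-B)+R(I+B)=2RI$, independent of the bias. Hence $I=\rho A$, where now $A=GV/(1+2GR)$, and a pulse costs

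$$E=cA^2,\qquad c=(1+2GR)^2t_p/G. \tag{6}$$

The neuron applies up to $K$ pulses, numbered downward as $j=K-1,\dots,1,0$. Pulse $j$ has amplitude $A/r_j$ and bias $B_j$, with $r_0=1$ and $B_0=0$, so the weakest pulse comes first. If the switches agree after a pulse, their common state is the output and the synapses are disconnected. Otherwise the next pulse follows. After pulse 0 the output is the state of $S_1$. No reset is needed between pulses, because eq. 3 holds from any state.

Write $\Psi(B)=\int_B^\infty\psi\,dJ$. For $\rho>0$, a wrong agreement at pulse $j$ requires $S_2$ to fail at the current $\rho A/r_j+B_j$. For $\rho<0$, $S_1$ must fail in the same way. Integrating over $\rho$ with $f\le f_0$ gives a probability of at most $2f_0r_j\Psi(B_j)/A$. The same expression bounds the error at pulse 0. The total error rate is thus at most

$$\frac{2f_0S}{A},\qquad S=\sum_{j=0}^{K-1}r_j\Psi(B_j). \tag{7}$$

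Next consider disagreement at pulse $j$, and put $J=|\rho|A/r_j$. For $J\le B_j$ we bound its probability by one. For $J>B_j$ both currents have the sign of $\rho$, so one switch must fail, which has probability at most $\psi(J-B_j)+\psi(J+B_j)$. Pulse $j-1$ is therefore applied with probability at most

$$\frac{f_0r_jW_j}{A},\qquad W_j=2B_j+2\Psi(0)+2\Psi(2B_j). \tag{8}$$

Weighting each pulse energy by its probability gives

$$\langle E\rangle\le c\left[\frac{A^2}{r_{K-1}^2}+f_0AD\right],\qquad D=\sum_{j=1}^{K-1}\frac{r_j}{r_{j-1}^2}W_j. \tag{9}$$

These are union bounds, so the noise of the two switches need not be independent.

Given a target $\varepsilon<1/2$ and any $K\ge1$, set $y=\varepsilon^{-1/(2^K-1)}$ and $I_0=I_c+2I_T$. We choose

$$A=\frac{2f_0I_0}{\varepsilon},\qquad r_j=3^jy^{2^j-1},\qquad B_j=I_c+I_T\ln(2^jr_j)\quad(j\ge1). \tag{10}$$

Then $\Psi(0)=I_c+I_T$, and $r_j\Psi(B_j)=2^{-j}I_T$ for $j\ge1$. Hence $S\le I_0$, and by eq. 7 the error rate is at most $\varepsilon$.

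For the energy, note that $r_j/r_{j-1}^2=3^{2-j}y$. Since $\Psi(2B_j)\le\Psi(B_j)\le I_T/6$,

$$W_j\le4I_c+I_T\left[\tfrac73+2j\ln6+2(2^j-1)\ln y\right].$$

The sums of $3^{2-j}$, $j\,3^{2-j}$ and $(2^j-1)3^{2-j}$ over $j\ge1$ are $9/2$, $27/4$ and $27/2$. They give

$$D\le y\,[18I_c+(35+27\ln y)I_T]\le yI_0(18+13.5\ln y).$$

We also have $r_{K-1}^{-2}=9^{1-K}\varepsilon y$ and $f_0AI_0=A^2\varepsilon/2$. The bracket in eq. 9 is therefore at most $A^2\varepsilon y(10+7\ln y)$. Substituting for $A$ yields our first main result:

$$\boxed{\;\langle E\rangle\le\frac2\pi\,cI_0^2N\,(10+7\ln y)\,\varepsilon^{-\gamma_K},\qquad\gamma_K=\frac{2^K}{2^K-1}.\;} \tag{11}$$

For one to four pulses the exponents are $2$, $4/3$, $8/7$ and $16/15$. The constants do not depend on $K$, so $K$ may grow as $\varepsilon$ falls. The choice $K=K^*$ below makes $\ln y\le1$ and gives

$$K^*=\lceil\log_2(1+\ln(1/\varepsilon))\rceil,\qquad\langle E\rangle\le\frac{30\,cI_0^2N}{\varepsilon}. \tag{12}$$

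This is three pulses at $\varepsilon=10^{-3}$ and four at $\varepsilon=10^{-6}$.

Most decisions take one pulse. For $2\le K\le K^*$, eq. 8 bounds the probability of any retry by $3^{K-1}\sqrt\varepsilon\,W_{K-1}/(2I_0)$, which is at most of order $\sqrt\varepsilon$ times a power of $\ln(1/\varepsilon)$. The mean number of pulses therefore tends to one. Reading and comparing the switches costs a fixed energy per pulse. The bias currents are $O(\ln(1/\varepsilon))$ and cost $O(\ln^2(1/\varepsilon))$. Neither overhead affects the scaling in eqs. 11 and 12.

For a numerical comparison, we give both neurons the same switching curve. An unpinned wall has a stationary density proportional to $\exp(-2\mu Jz/\sigma^2)$. The ratio of its weights in the two halves gives the logistic curve $p(J)=1/(1+e^{J/I_T})$, which we adopt for this example. We may then use $p$ in place of $\psi$, so that $\Psi(B)=I_T\ln(1+e^{-B/I_T})$.

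With a known curve, eq. 8 can be sharpened. The probability of disagreement equals

$$P(S_2=+)-P(S_1=+)+2P(S_1=+,\,S_2=-).$$

The difference of the first two terms is nonnegative and integrates over $I$ to $2B$. The last term is at most $2p(|I|+B)$. We may therefore take $W_j=2B_j+4\Psi(B_j)$. Setting $A=2f_0S/\varepsilon$ and dividing eq. 9 by eq. 5 gives

$$\frac{\langle E\rangle}{E_1}\le\left(\frac{1+2GR}{1+GR}\right)^2\left(\frac{S}{I_T\ln2}\right)^2\left[\frac1{r_{K-1}^2}+\frac{\varepsilon D}{2S}\right]. \tag{13}$$

Table I evaluates this expression for hand-chosen schedules. It uses the values of [1], $R=60\ \Omega$ and $G=40\ \mu\mathrm A/10\ \mathrm{mV}=4$ mS. The resistance of the second switch costs a factor of 1.42, which is included.

Table I. Saving in synaptic energy at equal error rate. $B_j$, $S$ and $D$ are in units of $I_T$.

| $\varepsilon$ | $K$ | $r_1,r_2,\dots$ | $B_1,B_2,\dots$ | $S$ | $D$ | Mean pulses, at most | $E_1/\langle E\rangle$, at least |
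|---|---|---|---|---|---|---|---|
| $10^{-2}$ | 2 | 3 | 3.5 | 0.782 | 21.4 | 1.14 | 2.2 |
| $10^{-3}$ | 2 | 6 | 4.5 | 0.759 | 54.3 | 1.04 | 9 |
| $10^{-3}$ | 3 | 3, 13 | 3.5, 6 | 0.815 | 38.7 | 1.11 | 17 |
| $10^{-4}$ | 3 | 4, 32 | 4, 7 | 0.795 | 60.3 | 1.04 | 110 |
| $10^{-4}$ | 4 | 2.5, 8, 50 | 3, 5, 8 | 0.885 | 40.8 | 1.06 | 155 |

The absolute scale can be estimated from the spin-Hall force per unit current on a Néel wall, $\kappa=\pi\hbar\theta_H/(2et_H)$ [13]. We take $\theta_H=0.2$ and $L=60$ nm from [1], and assume a current-carrying thickness $t_H=2$ nm. The Einstein relation $\sigma^2=2k_BT\mu/\kappa$ gives $I_T\approx1.35$ µA at 300 K, including about 1% from Johnson noise. At the mobility implied by [1], 30 m/s per µA, the wall equilibrates in about 0.3 ns.

With $N=25$ and $t_p=1$ ns, the 10 mV operating point of [1] then has $\varepsilon\approx0.1$ for Gaussian margins. Reaching $\varepsilon=10^{-3}$ costs about 5.4 pJ with one pulse, against about 0.31 pJ with up to three. Two reads at the cost given in [1], and biasing from ±0.1 V supplies, add about 3 fJ per pulse.

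The final pulse in this example is 1.6 V, against 1.2 V for the single-pulse neuron. Both may exceed the linear range of a memristor. Within the model, multiplying the track width, $G$ and $t_p$ by a common factor divides these voltages by that factor and leaves the synaptic energies unchanged. At $\varepsilon=10^{-4}$ both designs would need such scaling.

Because the schedule is fixed in advance, the neurons of a crossbar can share their input lines. Each synapse then needs an access transistor, so that a neuron that has finished draws no further current.

## IV. Thermal Limit for Resistive Synapses

We now show that no other switch or control rule achieves better scaling. A circuit attached to the summing node learns about $\rho$ only through the noisy open-circuit voltage $v_{oc}(t)$. We therefore let the neuron record $v_{oc}$ exactly and process it at no cost.

The neuron works in $K$ rounds. Before each round it chooses any waveform $V(t)$, using all earlier records and any internal randomness. Choosing $V=0$ amounts to stopping. This includes continuous feedback with reaction time $d$ and deadline $Kd$, since the drive in each interval of length $d$ is determined by observations made before that interval.

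Define

$$g(s)=\int f(\rho)\,e^{-\rho^2s/2}d\rho,\qquad\eta=\inf_{s\ge0}\,g(s)\sqrt{1+s/N}.$$

The function under the infimum is positive and continuous. It equals one at $s=0$ and tends to one as $s\to\infty$. Hence $0<\eta\le1$, and $\eta=1$ in the Gaussian idealization. Our second main result is that every such neuron with error rate at most $\varepsilon$ obeys

$$\boxed{\;\langle E\rangle\ge\eta Nk_BT\left[\Big(\frac{\eta}{4\varepsilon}\Big)^{\gamma_K}-2\right].\;} \tag{14}$$

To prove this, let $u_n$ be the energy of round $n$ in units of $2k_BT$. Put $s_n=u_1+\dots+u_n$ and $x_n=\sqrt{1+s_n/N}$, with $s_0=0$. For white Gaussian noise, the likelihood of the first $n$ records at margin $\rho$, relative to margin zero, is

$$\Lambda_n(\rho)=\exp(\rho Z_n-\rho^2s_n/2),\qquad Z_n=\frac{G}{2k_BT}\int_{\text{rounds }1..n}V\,v_{oc}\,dt. \tag{15}$$

This holds with feedback because each waveform is fixed given the earlier records. We write $\langle\cdot\rangle_0$ for an average at $\rho=0$. The proof bounds both energy and error through the single quantity

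$$H=1+\sum_{n=1}^K\frac{u_n}{Nx_{n-1}}.$$

First, consider the energy. Since $u_n$ is chosen before round $n$ and $f$ is even,

$$\langle u_n\rangle=\Big\langle u_n\int f(\rho)\cosh(\rho Z_{n-1})\,e^{-\rho^2s_{n-1}/2}d\rho\Big\rangle_0\ge\langle u_n\,g(s_{n-1})\rangle_0\ge\eta\Big\langle\frac{u_n}{x_{n-1}}\Big\rangle_0.$$

Summing over rounds gives

$$\langle E\rangle\ge2\eta Nk_BT\,(\langle H\rangle_0-1). \tag{16}$$

Second, $H$ limits the precision that $K$ rounds can reach. For $i\le n$ we have $1\le x_{i-1}\le x_{n-1}$, so on every record

$$x_n^2=1+\sum_{i\le n}u_i/N\le x_{n-1}H.$$

Induction from $x_0=1$ gives $x_n\le H^{1-2^{-n}}$. Writing $\gamma=\gamma_K$, we obtain

$$x_K^{\gamma}\le H. \tag{17}$$

Third, consider the error. Put $\Lambda_\pm=\Lambda_K(\pm\rho)$. For any output rule, the mean of the error probabilities at $\rho$ and $-\rho$ is at least $\frac12\langle\min(\Lambda_+,\Lambda_-)\rangle_0$. The Cauchy–Schwarz inequality gives Le Cam's bound [14],

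$$\big\langle\sqrt{\Lambda_+\Lambda_-}\big\rangle_0^2\le\langle\min(\Lambda_+,\Lambda_-)\rangle_0\,\langle\max(\Lambda_+,\Lambda_-)\rangle_0\le2\langle\min(\Lambda_+,\Lambda_-)\rangle_0.$$

That mean error is therefore at least $\frac14\langle e^{-\rho^2s_K/2}\rangle_0^2$. We write the square as an average over two independent runs, marking the second with a prime, and integrate against $f$:

$$\varepsilon\ge\tfrac14\langle g(s_K+s_K')\rangle_0\ge\tfrac\eta4\big\langle(x_K^2+x_K'^2)^{-1/2}\big\rangle_0\ge\tfrac\eta4\big\langle(H+H')^{-1/\gamma}\big\rangle_0\ge\tfrac\eta4\,(2\langle H\rangle_0)^{-1/\gamma}. \tag{18}$$

The third inequality uses eq. 17 and $(a^2+b^2)^{1/2}\le(a^\gamma+b^\gamma)^{1/\gamma}$, valid for $\gamma\le2$. The last is Jensen's inequality. Thus $2\langle H\rangle_0\ge(\eta/4\varepsilon)^\gamma$, and eq. 16 gives eq. 14.

The bound does not contain $G$, so raising the synaptic resistances cannot evade it. Nor can a floating summing node. At any node potential the synapses dissipate at least $(1-\rho^2)GV^2$, and inserting the factor $1-\rho^2$ in $g$ changes only $\eta$.

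Eq. 14 also limits the earlier strategies. Every single-pulse neuron has $K=1$ and needs energy of order at least $\varepsilon^{-2}$, even with a noiseless switch. A neuron that decides once whether to refine its result, as in [7], has $K=2$ and needs order at least $\varepsilon^{-4/3}$.

A self-timed neuron in the manner of [8] holds its drive constant and stops after at most $K$ equal cycles. It always pays for the first cycle. Running all $K$ cycles and ignoring the surplus is a one-round procedure with the same error and $K$ times that first-cycle energy. Hence $K\langle E\rangle$ obeys eq. 14 with exponent 2, and its product of energy and worst-case delay remains of order at least $\varepsilon^{-2}$.

Finally, take an arbitrary neuron and $\varepsilon\le\eta/16$. Then $(\eta/4\varepsilon)^\gamma\ge4$, and eq. 14 gives

$$\langle E\rangle\ge\frac{\eta^3}{32}\,Nk_BT\,\frac y\varepsilon,\qquad y=e^{\ell/(2^K-1)},\qquad\ell=\ln(1/\varepsilon). \tag{19}$$

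So the exponent in eq. 11 is optimal for every $K$, and the order $N/\varepsilon$ in eq. 12 cannot be improved. Attaining that order requires $y$ to stay bounded, which means $K\ge\log_2\ell-O(1)$. The pulse count $K^*$ is thus optimal up to an additive constant.

Moreover, $Ky\ge\frac12\log_2\ell$ for every $K$. This is immediate if $K\ge\frac12\log_2\ell$, and otherwise $y>e^{\sqrt\ell}$. Counting worst-case delay in feedback cycles, eqs. 12 and 19 determine the best energy-delay product:

$$\inf\,K\langle E\rangle=\Theta\!\left(\frac N\varepsilon\,\log\log\frac1\varepsilon\right). \tag{20}$$

The implied constants depend only on $\eta$, $k_BT$ and $cI_0^2$. The self-checking neuron attains this order.

These optimality statements concern scaling. For fixed $K$, eqs. 11 and 14 differ by a factor of order $\ln(1/\varepsilon)$. Their constants are also far apart: eq. 14 allows about 60 aJ in the 0.31 pJ example above. The advantage over neurons with arbitrarily good switches is therefore asymptotic, whereas Table I compares equal switches, and we claim no record in absolute energy. The analysis assumes linear synapses with a common drive amplitude and drive-independent noise. It omits wiring, gating and supply-generation losses, and does not cover non-resistive or digital summation.

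## V. Conclusion

We showed that two oppositely biased spin switches can detect an unreliable decision and reserve strong pulses for the few inputs that need them. This lowers the mean energy of a spin neuron from order $N/\varepsilon^2$ to order $N/\varepsilon$, with close to one pulse on average and about $\log_2\ln(1/\varepsilon)$ in the worst case. Johnson noise prevents any neuron reading the same synapses from improving the order of either the energy or the energy-delay product. The construction needs only an exponentially decaying switching error, so its saving can be combined with further improvements in the switch itself.
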